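\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title[Volatility estimation without invertibility]{Nearly parametric estimation of the
volatility distribution in ARCH-type models without invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We observe $Y_t=\sigma_t\eta_t$, where the volatility $\sigma_t$ is driven by the past of the
noise through an unknown recursion, and the density of the noise is also unknown. Deconvolution
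estimators of the law of $\ln\sigma_t$ typically have logarithmic rates, and methods which
reconstruct $\sigma_t$ require invertibility. We show that neither limitation is intrinsic. For
stable Lipschitz recursions of any finite order, the volatility law and the noise density are
identified and can be estimated at a polynomial rate. For first order recursions which contract
the log-volatility, with $\beta$ derivatives for the recursion and the noise density, a single
estimator recovers the volatility law, the noise density and the recursion with squared risk
$n^{-1+O(\ln\beta/\beta)}$. No estimator does better than $n^{-1+1/(2\beta+1)}$. The results
cover non-invertible EGARCH processes.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\eta_t)_{t\in\mathbb Z}$ be i.i.d.\ random variables with density $f$ and
$\E\eta_0^2=1$. We observe $Y_1,\dots,Y_n$ from the stationary solution of
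\begin{equation}\label{model}
Y_t=\sigma_t\eta_t,\qquad \sigma_t=\sigma(V_t),\qquad V_{t+1}=\Phi(V_t,\eta_t).
\end{equation}
The state $V_t\in\R^d$ is hidden, and its first coordinate represents $\sigma_t$ or
$\ln\sigma_t$. Both $\Phi$ and $f$ are unknown. We want to estimate the law $\mu$ of
$X_t=\ln\sigma_t$, and its density $g$ when there is one.

Since $\ln|Y_t|=X_t+\ln|\eta_t|$, this is a deconvolution problem if $f$ is known. It was
treated as such by van Es, Spreij and van Zanten (2005), and by Comte, Dedecker and Taupin
(2008), who built an adaptive estimator having the rates of i.i.d.\ deconvolution for a large
family of ARCH-type processes. For Gaussian noise and $g$ of Sobolev smoothness $s$, its mean
integrated squared error (MISE) is of order $(\ln n)^{-2s}$. Logarithmic rates are unavoidable
when $(\sigma_t)$ may be i.i.d.\ and independent of $(\eta_t)$, see Fan (1991). But this lower
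bound says nothing about \eqref{model}, where the volatility has no randomness of its own.

A second approach is to reconstruct the volatility. With $H(v,y)=\Phi(v,y/\sigma(v))$ one has
$V_{t+1}=H(V_t,Y_t)$. The model is called \emph{invertible} if this recursion, run on the data
from an arbitrary starting point, approaches the true state (Straumann and Mikosch (2006)).
Nonparametric estimators of $H$ have been studied under contraction conditions by B\"uhlmann and
McNeil (2002), by Meister and Kreiss (2016) and, for general orders and with minimax rates up to
logarithms, by Deng, Shen and Chan (2026). However, stationarity does not imply invertibility.
Sorokin (2011) showed that for some stationary EGARCH processes the recursion fails to track the
volatility even at the true parameter; see also Wintenberger (2013). Parametric exponential
models can then still be fitted by the Whittle method (Zaffaroni (2009)), but we know of no
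nonparametric result in this regime other than deconvolution.

We obtain polynomial and nearly parametric rates, without invertibility and without knowing $f$.
For stable Lipschitz recursions in any dimension, $\mu$ and $f$ are estimated at a polynomial
rate (Theorem \ref{th1}). For first order recursions with $\beta$ derivatives which contract the
log-volatility, $\mu$, $f$ and $\Phi$ are estimated with squared risk $n^{-1+D\ln\beta/\beta}$,
adaptively in $\beta$ (Theorem \ref{th2}). In particular, the squared risk is $n^{-1+o(1)}$ for
infinitely smooth models. The loss in the exponent has the right order up to the factor
$\ln\beta$ (Theorem \ref{th3}). Corresponding bounds hold for the MISE of $g$
(Corollary \ref{cor}).

The starting point is that $H(\cdot,y)$ is a contraction for small $|y|$, even in a
non-invertible model. A run of small returns, which we call a quiet spell, therefore reveals the
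state. Quiet spells play the part of the synchronizing words of finite state sources (Travers and
Crutchfield (2011)). A precision $r$ is reached with a probability which is a power of $r$, and
this gives a polynomial rate. To approach the parametric rate, we combine short quiet spells with
signed weights, which brings the error down from $r$ to about $r^\beta$ at little extra cost. We
then use the dynamics to separate, to the same order, the remaining uncertainty on the state from
the unknown noise law.

Section \ref{s2} presents the assumptions, the examples and the quiet spells. The estimators are
built in Section \ref{s3}, and their risks are studied in Section \ref{s4}. Section \ref{s5}
contains the proofs.

\section{The model and its filtering properties}\label{s2}

\subsection{Assumptions and examples}
Fix $d\ge1$, $a\in\{0,1\}$, $\rho\in(0,1)$, $p\in(0,1]$ and $L\ge2$. The state space is
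$\mathcal V=[0,\infty)\times\R^{d-1}$ with the Euclidean norm, and
\[
\sigma(v)=e^{v_1}\ \text{ if }a=0,\qquad \sigma(v)=1+v_1\ \text{ if }a=1 .
\]
In both cases $\ln\sigma$ is nonnegative and $1$-Lipschitz. The normalization $\sigma\ge1$ means
that the data have been divided by a known lower bound for the volatility. Let $V_t^v$ be the
state at time $t$ when $V_0=v$. We denote by $\Theta$ the set of pairs $\theta=(\Phi,f)$, with
$\Phi:\mathcal V\times\R\to\mathcal V$, which satisfy the following conditions.
\begin{itemize}
\item[(A1)] $|\Phi(0,0)|\le L$, and
\[
|\Phi(v,u)-\Phi(v',u)|\le(\rho+L|u|)|v-v'|,\quad
|\Phi(v,u)-\Phi(v,u')|\le L(1+av_1)|u-u'| .
\]
\item[(A2)] $\E|V_t^v-V_t^{v'}|^p\le L\rho^{pt}|v-v'|^p$ for $t\geq 0$. There is a stationary
solution, in which $V_t$ is a function of $(\eta_i)_{i<t}$, and $\E|V_0|^p+\E X_0^2\le L$.
\item[(A3)] $f$ is absolutely continuous, $\int(1+|u|)|f'(u)|du\le L$, $f\ge1/L$ on
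$[-1/L,1/L]$, $\E\eta_0^2=1$ and $\E|\eta_0|^{2+p}\le L$.
\end{itemize}
The constant $\rho$ in (A1) expresses that the recursion is stable in the absence of shocks.
Condition (A2) is the geometric moment contraction of Wu and Shao (2004). Comte {\it et al.}\
(2008) use a condition of this type to obtain $\tau$-dependence. Both conditions concern $\Phi$
and not $H$.

Gaussian, Laplace and finite variance Student densities satisfy (A3). The following models belong
to $\Theta$ for suitable constants, after a rescaling of the data.

\smallskip\noindent\emph{Models with $d=a=1$.} It suffices that (A1) holds and that
$\Phi(\cdot,u)$ is $c(u)$-Lipschitz with $\E\ln c(\eta_0)<0$. This covers threshold ARCH and GARCH
models, and the nonlinear ARCH models $\sigma_{t+1}=\psi(Y_t)$, where $\psi\ge1$ is
$\lambda$-Lipschitz and $\E\ln|\lambda\eta_0|<0$.

\smallskip\noindent\emph{Strictly stationary GARCH models of any order.} Take $a=1$, and let $V_t$
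consist of $\sigma_t-1$ and of the lagged volatilities and returns. By Minkowski's inequality, the
vector of squared differences between the coordinates of two trajectories is propagated at most by
the matrix $A(u)=A(0)+u^2B$ of Bougerol and Picard (1992), whose Lyapunov exponent is negative.
Hence $A(0)$ has spectral radius less than one, and (A1) holds after rescaling the last $d-1$
coordinates. For small $p$, (A2) follows as in Lemma 2.3 of Berkes, Horv\'ath and Kokoszka (2003).

\smallskip\noindent\emph{The EGARCH model} of Nelson (1991). Here $d=1$, $a=0$ and
\begin{equation}\label{egarch}
X_{t+1}=\omega+bX_t+\gamma_1\eta_t+\gamma_2|\eta_t|,\qquad 0\le b<1,\quad
\gamma_2\geq|\gamma_1|,\quad\gamma_2>0 .
\end{equation}
For Gaussian noise and $b>0$, it is not invertible if
$\E\ln\big|b-\gamma_1\eta_0-\gamma_2|\eta_0|\big|>0$ (Sorokin (2011)). This happens for large
$\gamma_2$.

\smallskip
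We now define the smooth classes. Let $d=1$ and $a=0$, so that $V_t=X_t$. For an integer
$\beta\ge2$ and $M\ge2$, let $\Theta_\beta(M)$ be the set of $\theta\in\Theta$ such that:
\begin{itemize}
\item[(B1)] $|\Phi(x,u)-\Phi(x',u)|\le\rho|x-x'|$.
\item[(B2)] $\E e^{|\eta_0|/L}\le L$, and
$\operatorname{Var}\psi(\eta_0)\le L\,\E\psi'(\eta_0)^2$ for all Lipschitz functions $\psi$.
\item[(B3)] For some $x_0$, both $\mu([0,x_0])$ and $\mu([x_0+1/L,\infty))$ are at least $1/L$.
\item[(B4)] $\Phi$ and $f$ are $C^\beta$ on $\{u\ne0\}$, with
$|\partial_x^i(u\partial_u)^j\Phi|\le M(1+|u|)$ for $1\le i+j\le\beta$, and
$|(u\partial_u)^jf|\le Me^{-|u|/L}$ for $0\le j\le\beta$.
\end{itemize}
Condition (B2) holds for any log-concave density, with a suitable $L$. Condition (B3) excludes an
almost constant volatility, and (B4) allows a kink at $u=0$. With Gaussian or Laplace noise, every
model \eqref{egarch} belongs to $\Theta_\beta(M_\beta)$ for all $\beta$ and suitable $M_\beta$,
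whether it is invertible or not.

Throughout, $c$ and $C$ are positive constants which depend only on $(d,\rho,p,L)$, and in
particular not on $\beta$ or $M$. The letter $K$ stands for a quantity $C_\beta M^{C_\beta}$, where
$C_\beta$ may also depend on $\beta$. Their values may change from line to line.

\subsection{Quiet spells}
Since $1+av_1\le\sigma(v)$, (A1) gives
\begin{equation}\label{H1}
|H(v,y)|\le L+\rho|v|+L|y| .
\end{equation}
Since $|\nabla\ln\sigma(v)|=1/(1+av_1)$, the local Lipschitz constant of $H(\cdot,y)$ at $v$ is at
most $\rho+2L|y|/\sigma(v)$. Put $h=(1-\rho)/(4L)$ and $\rho_1=(1+\rho)/2$. Integrating along
segments, we get
\begin{align}
|H(v,y)-H(v',y)|&\le\rho_1|v-v'| &&\text{if }|y|\le h,\label{H2}\\
1\wedge|H(v,y)-H(v',y)|&\le(1+6L|u|)\,(1\wedge|v-v'|)&&\text{if }y=\sigma(v)u.\label{H3}
\end{align}
Let $k\ge1$ and $0\le j\le k$ be integers, $k_0=C_1k$ and $T=k_0+k+j+1$. Consider the event
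\[
\mathcal E_k=\big\{|Y_t|\le R\rho^{(t-k_0)/2}\text{ for }1\le t\le k_0\big\}\cap
\big\{|Y_t|\le h\text{ for }k_0<t\le k_0+k\big\},
\]
where the constants $R$ and $C_1$ are those of the next proposition, and let
$\Q=\PP(\cdot\mid\mathcal E_k)$. The first $k_0$ constraints keep the state bounded, and the next
$k$ reveal it. The $j$ unconstrained steps which follow bring its law back near equilibrium. Define
\[
G_{k_0+1}=0,\qquad G_{t+1}=H(G_t,Y_t),\qquad U=\ln\sigma(G_T).
\]
Thus $U$ is a function of $Y_1,\dots,Y_{T-1}$.

\begin{prop}\label{quiet}
There are constants $R$ and $C_1$ such that the following holds for all $\theta\in\Theta$. One has
$\PP(\mathcal E_k)\ge e^{-Ck}$. On an enlarged probability space there is a variable $\tilde X$,
with law $\mu$ under $\Q$, such that for all $q\ge p$,
\begin{multline*}
\E_\Q\big[1\wedge(|X_T-U|+|X_T-\tilde X|)\big]^q\\
\le C^q\Big(\rho^{qk}\,\E|V_0|^q+\rho_1^{qk}\big(\E(1+6L|\eta_0|)^q\big)^j
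+\sup_{|v|\le C}\E|V_j^v-V_j|^q\Big).
\end{multline*}
\end{prop}

\section{The estimators}\label{s3}

\subsection{Confidence sets based on blocks}
Let $P_\theta^N$ be the law of $(Y_1,\dots,Y_N)$ and let
$\delta_N(\theta,\bar\theta)=\sup_A|P^N_\theta(A)-P^N_{\bar\theta}(A)|$. This distance is
nondecreasing in $N$. In this section $N=\lceil\ln n/(4C_0)\rceil$, where $C_0\geq1$ is the constant
of Lemma \ref{entropy}. Let $P_n$ be the empirical law of the blocks $(Y_t,\dots,Y_{t+N-1})$,
$1\le t\le n-N+1$.

Put $\Theta^{(1)}=\Theta$ and $\Theta^{(b)}=\Theta_b(\ln n)$ for $2\le b\le n$. If
$(d,a)\ne(1,0)$, only $b=1$ is used. Let $\epsilon_b$ be the smallest number
$\epsilon=2^in^{-1/2}\ln^3n$, $i\in\{0,1,\dots\}$, such that
$\{P^N_\theta:\theta\in\Theta^{(b)}\}$ is covered by at most $\exp(n\epsilon^2/\ln^3n)$ total
variation balls of radius $\epsilon$. Following Yatracos (1985), choose for each pair of centres a
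set which realizes their distance, and call $\mathcal A_b$ the collection of these sets. Define
\[
\mathcal C_b=\Big\{\theta\in\Theta^{(b)}:\ |P_n(A)-P^N_\theta(A)|\le\epsilon_b
\text{ for all }A\in\mathcal A_b\Big\}.
\]
Passing through the nearest centres, we see that
\begin{equation}\label{diam}
\delta_N(\theta,\bar\theta)\le6\epsilon_b\qquad\text{for all }\theta,\bar\theta\in\mathcal C_b .
\end{equation}

\subsection{The selected estimator}
In the spirit of Lepskii (1990), let $\hat b$ be the largest $b$ such that
$\mathcal C_1\cap\dots\cap\mathcal C_b$ is nonempty, and let $\hat\theta=(\hat\Phi,\hat f)$ be a
point of this intersection. If $\mathcal C_1$ is empty, $\hat\theta$ is a fixed point of $\Theta$.
The data enter only through finitely many counts, so there is no measurability issue. Let $\hat\mu$
be the law of $X_0$ under $\hat\theta$. With the notation $\nu^*(x)=\int e^{ixz}\nu(dz)$, we
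estimate $g$ by the function $\hat g_m$ such that
\[
\hat g_m^*=\hat\mu^*\,\ind_{[-\pi m,\pi m]} .
\]
The construction uses $(d,a,\rho,p,L)$, but not $f$, $\beta$ or $M$. It serves to determine the
attainable rates, and we make no claim about its computational cost.

\section{Risk bounds}\label{s4}

Objects attached to a second parameter $\bar\theta$ carry a bar. Let $W_1$ be the Wasserstein
distance of order one, and let $\|\cdot\|_1$ and $\|\cdot\|$ be the $\mathbb L_1$ and $\mathbb L_2$
norms. We use the losses
\[
\LL(\theta,\bar\theta)=W_1(\mu,\bar\mu)+\|f-\bar f\|_1,\qquad
\LL_+(\theta,\bar\theta)=\LL(\theta,\bar\theta)+\iint|\Phi-\bar\Phi|(x,u)f(u)\,du\,\mu(dx),
\]
the second one for $d=1$ and $a=0$. Both are bounded by $C$ on $\Theta\times\Theta$.

\subsection{Stability inequalities}
The next two propositions say that the law of a short block of returns determines the model, in a
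quantitative way.

\begin{prop}\label{stab1}
There are $c$ and $C$ such that, for $\theta,\bar\theta\in\Theta$ and $N\ge1$, the inequality
$\delta_N(\theta,\bar\theta)\le e^{-CN}$ implies $\LL(\theta,\bar\theta)\le Ce^{-cN}$. In
particular, the law of $(Y_t)$ determines $\mu$ and $f$.
\end{prop}

\begin{prop}\label{stab2}
Let $\beta\ge10+6/p$. For $\theta,\bar\theta\in\Theta_\beta(M)$ and $N\ge1$,
\[
\LL_+(\theta,\bar\theta)\le K\Big(e^{CN}\delta_N(\theta,\bar\theta)+e^{-cN\beta/\ln\beta}\Big).
\]
\end{prop}

In Proposition \ref{stab2}, the factor $e^{CN}$ does not depend on $\beta$, while the second term
decays faster as $\beta$ grows. This is the source of the nearly parametric rate.

\subsection{Adaptive upper bounds}

\begin{thm}\label{th1}
There is $\kappa=\kappa(d,\rho,p,L)>0$ such that
\[
\sup_{\theta\in\Theta}\E_\theta\,\LL(\theta,\hat\theta)^2=O(n^{-\kappa}).
\]
\end{thm}

\begin{thm}\label{th2}
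Let $d=1$ and $a=0$. There is $D=D(\rho,p,L)$ such that, for all $\beta\ge2$ and $M\ge2$,
\[
\sup_{\theta\in\Theta_\beta(M)}\E_\theta\,\LL_+(\theta,\hat\theta)^2
=O\big(n^{-1+D\ln\beta/\beta}\big).
\]
In particular, if $\theta\in\Theta_\beta(M_\beta)$ for every $\beta$ and some sequence $(M_\beta)$,
the squared risk is $O(n^{-1+\epsilon})$ for every $\epsilon>0$.
\end{thm}

These theorems do not require $\mu$ to have a density. For densities, let $\mathcal S_s(M)$ be the
set of $g$ such that $\int|g^*(x)|^2(1+x^2)^sdx\le M$, and put
$\Theta^\circ_\beta(M)=\{\theta\in\Theta_\beta(M):g\in\mathcal S_{\beta-1}(M)\}$.

\begin{cor}\label{cor}
{\rm(1)} Let $s>0$. Uniformly over $m\geq1$ and $\theta\in\Theta$ with $g\in\mathcal S_s(M)$,
\[
\E\|\hat g_m-g\|^2=O(m^{-2s}+m^3n^{-\kappa}).
\]
The best choice of $m$ gives $n^{-2s\kappa/(2s+3)}$, and $m=n^{\kappa/5}$ gives a polynomial rate
for every $s$.

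{\rm(2)} Build $\hat\theta$ with the classes $\Theta_b^\circ(\ln n)$ in place of $\Theta_b(\ln n)$,
and take $m=n$. There is $D'=D'(\rho,p,L)$ such that, for all $\beta\geq2$ and $M\geq2$,
\[
\sup_{\theta\in\Theta^\circ_\beta(M)}\E\|\hat g_n-g\|^2=O\big(n^{-1+D'\ln\beta/\beta}\big).
\]
\end{cor}

\begin{rem}
For Gaussian noise, the deconvolution estimator of Comte {\it et al.}\ (2008) has a polynomial rate
at no point of $\Theta$. Indeed its Fourier transform vanishes outside an interval of length
$O(\ln n)$. A polynomial rate would force $\int|g^*(x)|^2e^{\epsilon|x|}dx<\infty$ for some
$\epsilon>0$. Then $g$ would be analytic, whereas it vanishes on a half-line.
\end{rem}

\subsection{Lower bounds}

\begin{thm}\label{th3}
Let $d=1$, $a=0$ and $\beta\ge2$. Let $L$ be large enough in terms of $\rho$, and $M$ large enough in
terms of $\rho$ and $\beta$. There is $c_\beta>0$ such that, for large $n$ and all estimators
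$\tilde\mu$ and $\tilde g$,
\[
\sup_{\Theta^\circ_\beta(M)}\E\,W_1(\tilde\mu,\mu)^2\ge c_\beta n^{-1+\frac1{2\beta+1}},\qquad
\sup_{\Theta^\circ_\beta(M)}\E\|\tilde g-g\|^2\ge c_\beta n^{-1+\frac3{2\beta+1}} .
\]
This remains true if $f$ is known to be standard Gaussian and $|u\partial_u\Phi|\le L$.
\end{thm}

\begin{rem}\label{nolog}
Suppose that the condition $|u\partial_u\Phi|\le L$ is added to the definition of
$\Theta_\beta(M)$. It is met by $\Phi(x,u)=\omega+bx+\gamma u^2/(1+u^2)$, for which
$\E\ln|\partial_xH(X_0,Y_0)|>0$ when $\gamma$ is large. Then $H(\cdot,y)$ is $(1+L)$-Lipschitz, so
$1+6L|\eta_0|$ may be replaced by $1+L$ in Proposition \ref{quiet}. One can take
$j=\lfloor k/C_2\rfloor$ in Section \ref{proof2}, and the factor $\ln\beta$ disappears from all the
upper bounds. On these classes the minimax exponent is thus between $1-C/\beta$ and $1-c/\beta$.
\end{rem}

Table \ref{tab} collects the rates. We do not determine the exact exponent for finite $\beta$. The
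nearly parametric rate is proved only for first order models satisfying (B1), and models of infinite
order are not covered.

\begin{table}[ht]
\caption{Squared risks. In the last two lines, $s=\beta-1$ for the MISE.}\label{tab}
\begin{tabular}{lcc}\hline
 & $\E\,W_1^2$ & MISE, $g\in\mathcal S_s$\\\hline
Deconvolution, known Gaussian noise & & $(\ln n)^{-2s}$\\
Lipschitz models, unknown noise & $n^{-\kappa}$ & $n^{-2s\kappa/(2s+3)}$\\
Smooth models, unknown noise & $n^{-1+D\ln\beta/\beta}$ & $n^{-1+D'\ln\beta/\beta}$\\
Smooth models, lower bound & $n^{-1+1/(2\beta+1)}$ & $n^{-1+3/(2\beta+1)}$\\\hline
\end{tabular}
\end{table}

\section{Proofs}\label{s5}

Let $f_x(y)=e^{-x}f(ye^{-x})$ be the density of $e^x\eta_0$. By (A3), $f\le L$ and
\begin{equation}\label{scale}
\|f_x-f_{x'}\|_1\le(1+L)|x-x'| .
\end{equation}

\subsection{Proof of Proposition \ref{quiet}}
The variable $\ln^+|Y_0|\le X_0+|\eta_0|$ has a second moment bounded by $C$. By Markov's inequality,
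$\sum_{i\ge0}\PP(|Y_0|>R\rho^{-i/2})\le1/4$ for a large constant $R\ge1$. Let
$\Omega_1=\{|V_1|\le\rho^{-k_0}\}$. If $\Omega_1$ and the first $k_0$ constraints of $\mathcal E_k$
hold, then \eqref{H1} gives
\[
|V_{k_0+1}|\le R_1:=1+L\sum_{i\ge0}\rho^i(1+R\rho^{-i/2}).
\]
By \eqref{H1} again, the state stays in the ball of radius $R_1$ as long as $|Y_t|\le h$. From any
point of this ball, the event $|Y_t|\le h$ has probability at least $\kappa_0=2he^{-R_1}/L$. Choose an
integer $C_1\ge2$ such that $L\rho^{pC_1}\le1/4$ and $\rho^{pC_1/2}\le\kappa_0$. Then
$\PP(\Omega_1^c)\le1/4$, so that $\PP(\mathcal E_k)\ge\kappa_0^k/2$. Moreover, for $q\ge p$,
\[
\Q(\Omega_1^c)\le2\kappa_0^{-k}\rho^{qk_0}\E|V_0|^q\le2\rho^{qk}\E|V_0|^q .
\]
On $\mathcal E_k\cap\Omega_1$, \eqref{H2} and \eqref{H3} give
\[
1\wedge|V_T-G_T|\le R_1\rho_1^k\prod_{t=T-j}^{T-1}(1+6L|\eta_t|).
\]
Finally, let $\tilde V_{T-j}$ have the stationary law and be independent of everything else. Put
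$\tilde V_{t+1}=\Phi(\tilde V_t,\eta_t)$ and $\tilde X=\ln\sigma(\tilde V_T)$. The variables $\eta_t$,
$t\ge T-j$, are independent of $(\mathcal E_k,\Omega_1,V_{T-j})$, and $|V_{T-j}|\le R_1$ on
$\mathcal E_k\cap\Omega_1$. The result follows since $\ln\sigma$ is $1$-Lipschitz. \qed

\subsection{Proof of Proposition \ref{stab1}}
In this proof and the next one, $k=\lfloor N/(C_1+4)\rfloor$, so that $T+1\le N$. As the losses are
bounded, we may assume that $k$ is large. The event $\mathcal E_k$ is the same for $\theta$ and
$\bar\theta$. Let $\delta$ be the total variation distance between the laws of $(Y_1,\dots,Y_{T+1})$
under $\Q$ and $\bar\Q$. Then
\begin{equation}\label{delta}
\delta\le2\delta_N(\theta,\bar\theta)/\PP(\mathcal E_k)\le e^{CN}\delta_N(\theta,\bar\theta).
\end{equation}
We shall choose $r$ and $\tau$ such that
\begin{equation}\label{loc}
\Q(|X_T-U|+|X_T-\tilde X|>r)\le\tau,\qquad
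\bar\Q(|X_T-\bar U|+|X_T-\tilde X|>r)\le\tau .
\end{equation}
Here $\bar U$ is computed with $\bar H$, and $\tilde X$ has law $\bar\mu$ under $\bar\Q$.

Take $j=\lfloor k/C_2\rfloor$ with $C_2$ large. For $q=p$, the bound in Proposition \ref{quiet} is at
most $Ce^{-ck}$, by (A2). Hence \eqref{loc} holds with $r=e^{-c'k}$ and $\tau=Cr^{1+3/p}$, for a small
constant $c'$. By \eqref{delta}, the hypothesis of the proposition gives $\delta\le r^{1+3/p}$ if its
constant is large enough. Lemma \ref{compare} then shows that, under both $\Q$ and $\bar\Q$, the
variables $X_T$ and $\tilde X$ are within $Cr$ of the same statistic $U$, except with probability $Cr$.

The laws of $U$ under $\Q$ and $\bar\Q$ are within $\delta$ of each other. By gluing couplings, we
obtain variables with laws $\mu$ and $\bar\mu$ which are within $Cr$ except with probability $Cr$.
Their second moments are bounded, so $W_1(\mu,\bar\mu)\le C\sqrt r$. Next, by \eqref{scale}, the
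density of $Y_Te^{-U}=e^{X_T-U}\eta_T$ is within $Cr$ of $f$ in $\mathbb L_1$ under $\Q$, and within
$Cr$ of $\bar f$ under $\bar\Q$. Thus $\|f-\bar f\|_1\le Cr$. \qed

\subsection{Proof of Proposition \ref{stab2}}\label{proof2}
By (B2), $\E(1+6L|\eta_0|)^\beta\le(C\beta)^\beta$. Also
$X_0\le L\sum_{i\ge0}\rho^i(1+|\eta_{-1-i}|)$, so that $\E e^{cX_0}\le C$. Take
$j=\lfloor k/(C_2\ln\beta)\rfloor$, with $C_2\geq2$ so large that $\rho_1^k(C\beta)^j\le\rho^j$. By
(B1), the bound in Proposition \ref{quiet} for $q=\beta$ is at most $K\rho^{j\beta}$. Hence
\eqref{loc} holds with
\[
r=\rho^{j/2},\qquad\tau=Kr^\beta .
\]
Put $\varepsilon=r^{-3-3/p}(r^\beta+\delta)$. We shall prove that
\begin{equation}\label{goal}
\LL_+(\theta,\bar\theta)\le K\varepsilon/r^2 .
\end{equation}
This implies the proposition, because $\varepsilon/r^2\le r^{\beta/2}+e^{CN}\delta_N(\theta,\bar\theta)$
by \eqref{delta}, and $r^{\beta/2}\le Ke^{-cN\beta/\ln\beta}$. Since $\varepsilon\ge r^\beta$ and the
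loss is bounded, we may assume that $r$ and $\varepsilon$ are smaller than any prescribed quantity of
the form $1/K$.

\medskip\noindent{\bf Step 1. Regularity.}
Given $X_T=x$, the pair $(Y_T,Y_{T+1})$ has density
$\varphi_x(y_1,y_2)=f_x(y_1)f_{H(x,y_1)}(y_2)$. At $u=ye^{-x}\neq0$ we have
\[
\partial_x^lf_x(y)=e^{-x}(-1-u\partial_u)^lf(u),\qquad
\partial_x^lH(x,y)=(\partial_x-u\partial_u)^l\Phi(x,u).
\]
Let $u_1=y_1e^{-x}$ and $u_2=y_2e^{-H(x,y_1)}$. By (B4) and the chain rule, for $l\le\beta$,
\begin{equation}\label{deriv}
|\partial_x^l\varphi_x(y_1,y_2)|\le K(1+|u_1|)^\beta\,e^{-x-|u_1|/L}\,e^{-H(x,y_1)-|u_2|/L}.
\end{equation}
In particular $\|\partial_x^l\varphi_x\|_1\le K$ for all $x\geq0$. The same bounds hold for
$\bar\varphi_x$.

\medskip\noindent{\bf Step 2. The mass of short intervals.}
By (A1) and (B1), $V_t^0$ is an $L\rho^{i}$-Lipschitz function of $\eta_{t-1-i}$. The Efron--Stein
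inequality and (B2) give $\operatorname{Var}\psi(V_t^0)\le C\,\E\psi'(V_t^0)^2$ for bounded $\psi$ with
a bounded continuous derivative. Letting $t\to\infty$, we get the same inequality for $X_0$. Apply it to
a function which equals $0$ before $z$ and $1$ after $z+r$, with $|\psi'|\le2/r$. This yields
\begin{equation}\label{poincare}
\mu([z,z+r])\ge cr^2\,\mu([0,z])\,\mu([z+r,\infty)).
\end{equation}
Let $x_0$ be given by (B3) for $\theta$. By (A2), $x_0\le C$. Define $w(x)=\mu([0,x])$ if
$x\le x_0+1/(2L)$, and $w(x)=\mu([x,\infty))$ otherwise. Then
\begin{equation}\label{w}
w(x_0)\ge1/L,\qquad\mu(w\le t)\le2t\quad\text{for all }t>0 .
\end{equation}

\medskip\noindent{\bf Step 3. Conditioning on the hidden state.}
We claim that, for every $x\geq0$ with $w(x)\ge\varepsilon$, there are numbers $\alpha_l=\alpha_l(x)$
such that
\begin{equation}\label{key}
\Big\|\varphi_x-\sum_{l=0}^{\beta-1}\alpha_l\,\partial_x^l\bar\varphi_x\Big\|_1
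\le\frac{Kr\varepsilon}{w(x)},\qquad\alpha_0=1,\qquad|\alpha_l|\le Kr^l .
\end{equation}
Suppose that $x\le x_0+1/(2L)$, and let $I_i=[x+6ir,x+6ir+r]$ for $1\le i\le\beta$. In the other case,
use the reflections of these intervals about $x$. As $r$ is small, \eqref{poincare} and (B3) give
$\mu(I_i)\ge cr^2w(x)$. Let
\[
B_i=\{\operatorname{dist}(U,I_i)\le r\},\qquad\Omega_0=\{|X_T-U|+|X_T-\tilde X|\le r\}.
\]
Since $\tau\le Kr^3\varepsilon\le Kr^3w(x)$, we have
$\Q(B_i\cap\Omega_0)\ge\mu(I_i)-\tau\ge cr^2w(x)$.

Let $\nu_i$ be the law of $X_T$ under $\Q$ given $B_i\cap\Omega_0$. It is supported within distance $2r$
of $I_i$, so the supports of the $\nu_i$ are ordered and $r$-separated. The matrix with entries
$\int((z-x)/r)^l\nu_i(dz)$, for $0\le l<\beta$ and $1\le i\le\beta$, is bounded by $K$. By
multilinearity, its determinant is an average of Vandermonde determinants which have the same sign and
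modulus at least $1$. Hence there are numbers $|c_i|\le K$ such that
\begin{equation}\label{kernel}
\sum_ic_i\int(z-x)^l\nu_i(dz)=\ind_{l=0},\qquad0\le l<\beta .
\end{equation}
Define the weight $\Psi=\sum_ic_i\ind_{B_i}/\Q(B_i\cap\Omega_0)$. It is a function of
$Y_1,\dots,Y_{T-1}$, it vanishes unless $|U-x|\le Kr$, and $\|\Psi\|_\infty\le K/(r^2w(x))$.

Let $\bar\Omega_0=\{|X_T-U|\le Cr\}$. By Lemma \ref{compare},
$\bar\Q(\bar\Omega_0^c)\le Kr^3\varepsilon$. Therefore
\begin{equation}\label{small}
\|\Psi\|_\infty\big(\Q(\Omega_0^c)+\bar\Q(\bar\Omega_0^c)+\delta\big)\le Kr\varepsilon/w(x)\le1,
\end{equation}
and it follows that $\E_\Q|\Psi|$ and $\E_{\bar\Q}|\Psi|$ are at most $K$.

The function $\E_\Q[\Psi\varphi_{X_T}]$ is the density of the signed measure
$A\mapsto\E_\Q[\Psi\ind_A(Y_T,Y_{T+1})]$, and similarly for $\bar\theta$. Hence
\[
\big\|\E_\Q[\Psi\varphi_{X_T}]-\E_{\bar\Q}[\Psi\bar\varphi_{X_T}]\big\|_1\le2\|\Psi\|_\infty\delta .
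\]
Restrict these two expectations to $\Omega_0$ and $\bar\Omega_0$ respectively. By \eqref{small}, all
the errors so far are at most $Kr\varepsilon/w(x)$. Now expand $\varphi$ and $\bar\varphi$ about $x$ up
to order $\beta-1$. By Step 1, the remainders contribute at most $Kr^\beta$ in $\mathbb L_1$. By
\eqref{kernel}, the first expansion reduces to $\varphi_x$. The second one is
$\sum_l\alpha_l\partial_x^l\bar\varphi_x$, with
\[
\alpha_l=\E_{\bar\Q}\big[\Psi\ind_{\bar\Omega_0}(X_T-x)^l\big]/l!,\qquad|\alpha_l|\le Kr^l .
\]
Integrating over $\R^2$ gives $|\alpha_0-1|\le Kr\varepsilon/w(x)$, so $\alpha_0$ may be replaced by
$1$. This proves \eqref{key}.

\medskip\noindent{\bf Step 4. Separating the noise from the state.}
The coefficients $\alpha_l$, $l\geq1$, describe a possible exchange between the noise law and the
uncertainty on the state. We show that they are negligible. For any function $\phi$ and any weight
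$\omega\ge0$,
\begin{equation}\label{trunc}
\int\omega|\phi|\le r^{-1}\|\phi\|_1+r^\beta\int\omega^{\beta+1}|\phi| .
\end{equation}
In Steps 4 and 5, $t$ ranges over $\{0,1,\dots,\beta\}$. If a polynomial of degree at most $\beta$ is
bounded by $\epsilon$ at these points, its coefficients are bounded by $K\epsilon$.

Let $\Lambda(t)=\int|u|^tf(u)du$, which lies in $[1/K,K]$, and let $R_x(t)=\sum_l\alpha_l(x)t^l$.
Integrate the difference in \eqref{key} against $\omega=|y_1e^{-x}|^t$, and use \eqref{trunc} and
\eqref{deriv}. Since $\int|y|^t\partial_x^l\bar f_x(y)dy=t^le^{tx}\bar\Lambda(t)$, we obtain
\begin{equation}\label{mellin}
|\Lambda(t)-R_x(t)\bar\Lambda(t)|\le K\varepsilon/w(x).
\end{equation}

For the rest of this step, $x=x_0$. By \eqref{H1}, $H(x,y)$ and $\bar H(x,y)$ are at most $C$ for
$|y|\le h$. The same argument with $\omega=\ind_{|y_1|\le h}|y_2|^t$ gives
\[
\int_{-h}^h\Big|\Lambda(t)f_x(y)e^{tH(x,y)}
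-\bar\Lambda(t)\sum_l\alpha_l\,\partial_x^l\big(\bar f_x(y)e^{t\bar H(x,y)}\big)\Big|\,dy
\le K\varepsilon .
\]
Fix $y$ with $0<|y|\le h$ at which the integrand is at most $K\varepsilon$ for all $t$. Set
\[
F=f_x(y),\quad\bar F=\bar f_x(y),\quad\Delta=(H-\bar H)(x,y),\quad\lambda=\partial_x\bar H(x,y).
\]
Then $F,\bar F\in[c,C]$ by (A3), $|\Delta|\le C$, and $|\lambda|\le\rho_1$ by \eqref{H2}. The function
\[
\pi_l(t)=e^{-t\bar H(x,y)}\,\partial_x^l\big(\bar f_x(y)e^{t\bar H(x,y)}\big)
\]
is a polynomial in $t$ of degree at most $l$. Its coefficients are bounded by $K$, and the coefficient
of $t^l$ is $\bar F\lambda^l$. Using \eqref{mellin} and dividing by $\bar\Lambda(t)e^{t\bar H(x,y)}$, we
get
\begin{equation}\label{identity}
Fe^{t\Delta}R_x(t)=\bar F+\sum_{l\ge1}\alpha_l\pi_l(t)+O(K\varepsilon).
\end{equation}

Let $\alpha=\max_{l\ge1}|\alpha_l|\le Kr$. Taking $t=0$ and $t=1$ in \eqref{identity} shows that
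$|F-\bar F|+|\Delta|\le K(\alpha+\varepsilon)$. Subtract from \eqref{identity} the same equation at
$t=0$, and expand the left side to first order. This gives
\[
\bar F\Delta t+\sum_{l\ge1}\alpha_l\big(\bar Ft^l-\pi_l(t)+\pi_l(0)\big)
=O\big(K(\alpha^2+\varepsilon)\big).
\]
The left side is a polynomial, so its coefficients obey the same bound. For $l\ge2$, the coefficient of
$t^l$ yields
\[
\bar F(1-\lambda^l)|\alpha_l|\le K\max_{l'>l}|\alpha_{l'}|+K(\alpha^2+\varepsilon),
\]
where the maximum is $0$ for $l=\beta-1$. Since $1-\lambda^l\ge1-\rho_1$, a descending induction gives
$|\alpha_l|\le K(\alpha^2+\varepsilon)$ for all $l\ge2$. The same bound follows for $\alpha_1$, because
$\Lambda(2)=\bar\Lambda(2)=1$ and hence $|R_x(2)-1|\le K\varepsilon$ by \eqref{mellin}. Thus
$\alpha\le K\alpha^2+K\varepsilon$. As $r$ is small, $K\alpha\le1/2$, and so $\alpha\le K\varepsilon$.
Returning to the first marginal in \eqref{key}, and to \eqref{mellin}, we conclude that
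\begin{equation}\label{noise}
\|f-\bar f\|_1\le K\varepsilon,\qquad|\Lambda(t)-\bar\Lambda(t)|\le K\varepsilon .
\end{equation}

\medskip\noindent{\bf Step 5. Conclusion.}
Let $w(x)\ge\varepsilon$. By \eqref{mellin} and \eqref{noise}, $|R_x(t)-1|\le K\varepsilon/w(x)$ for all
$t$. Hence $|\alpha_l(x)|\le K\varepsilon/w(x)$ for $l\ge1$, and \eqref{key} gives
\begin{equation}\label{phi}
\|\varphi_x-\bar\varphi_x\|_1\le K\big(1\wedge(\varepsilon/w(x))\big).
\end{equation}
This inequality is trivial if $w(x)<\varepsilon$.

The function $z\mapsto\|f_z-f_0\|_1$ is even and subadditive. It is at least $1$ for $z\ge\ln(16L)$,
because $\PP(|\eta_0|\le2)\ge3/4$ and $\PP(e^z|\eta_0|\le2)\le4Le^{-z}$. Therefore
$\|f_z-f_{z'}\|_1\ge c(1\wedge|z-z'|)$, and
\begin{align*}
\|\varphi_x-\bar\varphi_x\|_1+2\|f-\bar f\|_1
&\ge\int f_x(y)\,\|f_{H(x,y)}-f_{\bar H(x,y)}\|_1\,dy\\
&\ge c\,\E\big[1\wedge|\Phi-\bar\Phi|(x,\eta_0)\big].
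\end{align*}
Put $Z=|\Phi-\bar\Phi|(X_0,\eta_0)$ under $\theta$. We integrate the last inequality with respect to
$\mu$, and use \eqref{w}, \eqref{noise}, \eqref{phi} and $\varepsilon\ge r^\beta$. We get
\[
\E(1\wedge Z)\le K\varepsilon\big(1+\ln(1/\varepsilon)\big)\le K\varepsilon/r .
\]
Since $Z\le2(L+X_0+L|\eta_0|)$, it follows that
$\E Z\le r^{-1}\E(1\wedge Z)+r^\beta\E Z^{\beta+1}\le K\varepsilon/r^2$. Finally, by stationarity, (A1)
and (B1),
\[
W_1(\mu,\bar\mu)\le\E Z+\rho\,W_1(\mu,\bar\mu)+L\int|u|\,|f-\bar f|(u)\,du .
\]
The last integral is at most $K\varepsilon/r$, by \eqref{trunc} and \eqref{noise}. This proves
\eqref{goal}. \qed

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}
Let $N$ be as in Section \ref{s3}, and let $n$ be large. We first show that
\begin{equation}\label{cover}
\PP_\theta(\theta\notin\mathcal C_b)\le n^{-2}\qquad\text{for all }\theta\in\Theta^{(b)}.
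\end{equation}
Let $\mathcal F_t=\sigma(\eta_l,\,l<t)$ and $i=\lceil\ln^2n\rceil$. For $A\in\mathcal A_b$, let
$J_t=\ind_A(Y_t,\dots,Y_{t+N-1})$. Along each residue class modulo $i+N$, the variables
$J_t-\E(J_t\mid\mathcal F_{t-i})$ are martingale differences bounded by $1$. By Azuma's inequality, the
probability that their overall average exceeds $\epsilon_b/2$ in modulus for some $A$ is at most
\[
2(i+N)\exp\Big(\frac{2n\epsilon_b^2}{\ln^3n}-\frac{cn\epsilon_b^2}{\ln^2n}\Big)\le\frac1{2n^2},
\]
since $n\epsilon_b^2\ge\ln^6n$. By \eqref{mix} below,
$\E\max_A|\E(J_t\mid\mathcal F_{t-i})-P^N_\theta(A)|\le C^N\rho^{pi}$, which is smaller than any power
of $1/n$. Markov's inequality completes the proof of \eqref{cover}.

For $\epsilon=n^{-1/(8C_0)}$, the first bound of Lemma \ref{entropy} is at most $Cn^{3/8}$, while
$n\epsilon^2\ge n^{3/4}$. Hence $\epsilon_1\le2n^{-1/(8C_0)}$. If $\theta\in\mathcal C_1$, then
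$\hat\theta\in\mathcal C_1$, and \eqref{diam} gives $\delta_{N'}(\theta,\hat\theta)\le6\epsilon_1$ for
all $N'\le N$. Proposition \ref{stab1} applies with $N'=\lfloor c\ln n\rfloor$ for a small $c$, and shows
that $\LL(\theta,\hat\theta)$ is bounded by a negative power of $n$. Since the loss is bounded, Theorem
\ref{th1} follows from \eqref{cover}.

Now let $\theta\in\Theta_\beta(M)$, with $n\ge\beta$ and $\ln n\ge M$. Then $\theta\in\Theta^{(b)}$ for
all $b\le\beta$. With probability at least $1-\beta n^{-2}$, $\theta$ belongs to
$\mathcal C_1\cap\dots\cap\mathcal C_\beta$. On this event $\hat b\ge\beta$, so that
$\hat\theta\in\mathcal C_\beta\subset\Theta_\beta(\ln n)$. For the radius $\ln n$, the quantities $K$ are
bounded by powers of $\ln n$. For $\epsilon\ge n^{-1/2}$, the second bound of Lemma \ref{entropy} is at
most $Kn^{C_0/\beta}$. Hence $\epsilon_\beta\le n^{-1/2+C_0/\beta}$ for large $n$.

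Apply Proposition \ref{stab2} with $N'=\lceil\ln n\ln\beta/(2c\beta)\rceil$, where $c$ is the constant of
that proposition. If $\beta$ exceeds a constant $\beta_1\ge10+6/p$, then $N'\le N$, and \eqref{diam} gives
\[
\LL_+(\theta,\hat\theta)\le K\big(e^{CN'}n^{-1/2+C_0/\beta}+n^{-1/2}\big)
=O\big(n^{-1/2+C\ln\beta/\beta}\big).
\]
This proves Theorem \ref{th2} for $\beta\ge\beta_1$. For $2\le\beta<\beta_1$, the statement holds as soon
as $D\ln\beta\ge\beta$ on this range. \qed

\subsection{Proof of Corollary \ref{cor}}
We have $|\hat\mu^*(x)-\mu^*(x)|\le|x|\,W_1(\hat\mu,\mu)$. By Parseval's formula,
\[
\|\hat g_m-g\|^2\le Cm^3W_1(\hat\mu,\mu)^2+Mm^{-2s},
\]
and (1) follows from Theorem \ref{th1}.

The proof of Theorem \ref{th2} applies without change to the nested subclasses $\Theta^\circ_b(\ln n)$.
It also shows that, with probability at least $1-\beta n^{-2}$, $\hat\mu$ has a density in
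$\mathcal S_{\beta-1}(\ln n)$. On this event, splitting the frequencies at $\pi m$ gives, for every
$m\le n$,
\[
\|\hat g_n-g\|^2\le Cm^3W_1(\hat\mu,\mu)^2+Cm^{-2(\beta-1)}\ln n .
\]
Off this event, we use $\|\hat g_n\|^2\le n$. The choice $m=n^{1/(2\beta+1)}$ proves (2). \qed

\subsection{Proof of Theorem \ref{th3}}
In this proof the constants may depend on $\beta$. Let $f$ be standard Gaussian, let $\phi\ne0$ be smooth
with support in $(0,1)$, and let $m=\lceil n^{1/(2\beta+1)}\rceil$. For $\omega\in\{0,1\}^m$ and a small
$\gamma>0$, put
\[
\psi_\omega(y)=\frac\rho4\Big(\frac\pi2+\arctan y\Big)
+\gamma m^{-\beta}\sum_{i=0}^{m-1}\omega_i\,\phi\big(m(y-1)-i\big).
\]
This function is increasing, takes its values in $(0,1)$, and satisfies $|y\psi_\omega'(y)|\le\rho$.
Moreover $\psi_\omega'\ge c$ on $[1,2]$, and its derivatives up to order $\beta$ are bounded uniformly in
$m$ and $\omega$. Let $\chi$ be smooth and eventually constant, with $\chi(x)=x$ on $[0,1]$,
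$0\le\chi\le2$ and $|\chi'|\le1$. Define $\Phi_\omega(x,u)=\psi_\omega(e^{\chi(x)}u)$.

The stationary solution satisfies $X_{t+1}=\psi_\omega(Y_t)$. The density $p_\omega$ of $Y_0$ is a mixture
of centred Gaussian densities with standard deviations in $[1,e]$, and
\begin{equation}\label{change}
g_\omega(\psi_\omega(y))\,\psi_\omega'(y)=p_\omega(y).
\end{equation}
Hence $g_\omega$ has $\beta-1$ uniformly bounded derivatives, which vanish with $g_\omega$ at the ends of
its support. Condition (B3) holds with $x_0=\psi_\omega(0)$, and the other conditions follow from the
bounds on $\psi_\omega$. Thus $(\Phi_\omega,f)\in\Theta^\circ_\beta(M)$, and
$|u\partial_u\Phi_\omega|\le\rho$.

By the Varshamov--Gilbert lemma, there are at least $2^{m/8}$ words, including $0$, which pairwise differ
in at least $m/8$ places. Let $\omega\ne\omega'$ be two of them, and let $Y,Y'$ have densities
$p_\omega,p_{\omega'}$. Since $\psi_\omega$ and $\psi_{\omega'}$ are increasing,
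$\E|\psi_\omega(Y)-\psi_{\omega'}(Y)|$ is the $W_1$ distance between the laws of $\psi_\omega(Y)$ and
$\psi_{\omega'}(Y)$. Also $W_1(Y,Y')\le CW_1(\mu_\omega,\mu_{\omega'})$. Therefore
\[
c\gamma m^{-\beta}\le\E|\psi_\omega(Y)-\psi_{\omega'}(Y)|
\le W_1(\mu_\omega,\mu_{\omega'})+CW_1(Y,Y')\le CW_1(\mu_\omega,\mu_{\omega'}).
\]
On $[1,2]$, the three factors in \eqref{change} are bounded above and below. Moreover $g_{\omega'}$ is
Lipschitz, and $\|p_\omega-p_{\omega'}\|_\infty\le C\|g_\omega-g_{\omega'}\|$. Solving \eqref{change} for
$\psi_\omega'$ gives
\[
c\gamma m^{1-\beta}\le\|\psi_\omega'-\psi_{\omega'}'\|\le C\|g_\omega-g_{\omega'}\|+C\gamma m^{-\beta},
\]
so that $\|g_\omega-g_{\omega'}\|\ge c\gamma m^{1-\beta}$ for large $n$.

Finally, $(Y_t)$ is a Markov chain with transitions $\mathcal N(0,e^{2\psi_\omega(y)})$. The Kullback
divergence between the laws of the sample under $\omega$ and under $0$ is at most
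$C+Cn\gamma^2m^{-2\beta}\le C+C\gamma^2m$. For small $\gamma$, Fano's lemma (Tsybakov (2009), Theorem 2.5)
gives the lower bounds $c_\beta m^{-2\beta}$ and $c_\beta m^{2-2\beta}$. \qed

\subsection{Technical lemmas}

\begin{lem}\label{compare}
Let $\theta,\bar\theta\in\Theta$ satisfy \eqref{loc} with $r\le c$. Then
\[
\bar\Q(|X_T-U|>Cr)\le Cr^{-3/p}(\tau+\delta).
\]
\end{lem}

\begin{proof}
Let $A=\{\bar U-U>(L+4)r\}$, $S=r^{-2/p}$ and $\xi=\ind_A\min(Y_T^2e^{-2U},S)$. Since $\eta_T$ is
independent of the past and $\E\eta_T^2=1$,
\[
\E_\Q\xi\le e^{2r}\Q(A)+S\tau .
\]
Put $\lambda=e^{2(L+3)r}\le2$. Under $\bar\Q$, on $A\cap\{|X_T-\bar U|\le r\}$, we have
$Y_T^2e^{-2U}\ge\lambda\eta_T^2$. By (A3),
$\E\min(\lambda\eta_T^2,S)\ge\lambda(1-L(\lambda/S)^{p/2})\ge\lambda(1-2Lr)$, and this is at least
$e^{2r}+r$ for small $r$. Hence
\[
\E_{\bar\Q}\xi\ge(e^{2r}+r)(\bar\Q(A)-\tau).
\]
Both $A$ and $\xi$ are determined by the observations, so $|\E_\Q\xi-\E_{\bar\Q}\xi|\le S\delta$ and
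$|\Q(A)-\bar\Q(A)|\le\delta$. It follows that $r\bar\Q(A)\le CS(\tau+\delta)$. Exchanging $\theta$ and
$\bar\theta$ gives the same bound for $\{U-\bar U>(L+4)r\}$ under $\Q$, hence under $\bar\Q$. We conclude
with \eqref{loc}, since $S/r\le r^{-3/p}$.
\end{proof}

\begin{lem}\label{continuity}
Let $\theta,\bar\theta\in\Theta$, and let $P^{i,N}_{\theta,v}$ be the law of $(Y_{i+1},\dots,Y_{i+N})$
given $V_1=v$. Then
\begin{equation}\label{mix}
\sup_A|P^{i,N}_{\theta,v}(A)-P^N_\theta(A)|\le C^N\rho^{pi}(1+|v|^p).
\end{equation}
Moreover $\delta_N(\theta,\bar\theta)\le C^N\ell^{\,c}$, where
$\ell=\|f-\bar f\|_1+\E_\theta[1\wedge|\Phi-\bar\Phi|(V_0,\eta_0)]$.
\end{lem}

\begin{proof}
Start the two models from states $V_1$ and $\bar V_1$, with $(V_1,\bar V_1)$ independent of the future
noise. Run the first model, and put $\bar V_{t+1}=\bar H(\bar V_t,Y_t)$ and $D_t=1\wedge|V_t-\bar V_t|$.
By \eqref{H3} applied to $\bar H$,
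\[
\E D_{t+1}\le\E\big[1\wedge|\Phi-\bar\Phi|(V_t,\eta_t)\big]+(1+6L)\E D_t .
\]
The total variation distance between two laws on $\R^N$ is at most the sum of the distances between their
successive conditional laws, averaged under the first law. Apply this given $(V_1,\bar V_1)$, and use
\eqref{scale}. The distance between the two laws of $(Y_1,\dots,Y_N)$ is then at most
\begin{equation}\label{chain}
C^N\Big(\E D_1+\|f-\bar f\|_1+\max_{t\le N}\E\big[1\wedge|\Phi-\bar\Phi|(V_t,\eta_t)\big]\Big).
\end{equation}
Take $\bar\theta=\theta$, and initial states distributed as $(V_i^v,V_i)$. Since $1\wedge z\le z^p$, (A2)
gives \eqref{mix}.

Next, start both models from the same state, stationary for $\theta$. Apply \eqref{chain} to blocks of
length $i+N$, and \eqref{mix} to $\bar\theta$. This gives
$\delta_N(\theta,\bar\theta)\le C^{i+N}\ell+C^N\rho^{pi}$ for all $i\geq0$. For $0<\ell<1$, take
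$i=\lfloor\ln(1/\ell)/(2\ln C)\rfloor$. The other cases are immediate.
\end{proof}

\begin{lem}\label{entropy}
There is $C_0=C_0(d,\rho,p,L)\ge1$ with the following property. For $N\ge1$ and $\epsilon\le1$, the
logarithm of the $\epsilon$-covering number of $\{P^N_\theta\}$ in total variation is at most
$C(e^N/\epsilon)^{C_0}$ when $\theta$ ranges over $\Theta$. It is at most $K(e^N/\epsilon)^{C_0/\beta}$
when $\theta$ ranges over $\Theta_\beta(M)$.
\end{lem}

\begin{proof}
Let $\zeta=(\epsilon e^{-N})^{C}$. By Lemma \ref{continuity}, it suffices to count the cells of a
partition such that $\ell\le C\zeta$ within each cell. We use Theorem 2.7.1 of van der Vaart and Wellner
(1996). On a box of $\R^i$ with sides at least $1$, the functions with derivatives of orders $0$ to
$\beta$ bounded by $B\ge\zeta$ have $\zeta$-entropy at most $C_{\beta,i}(B/\zeta)^{i/\beta}$ times the
volume, in the uniform norm. For $\beta=1$ this applies to Lipschitz functions.

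For $\Theta$, let $z=\zeta^{-1/p}$. The set $\{|v|\le z,\,|u|\le z\}$ has probability at least $1-C\zeta$.
On the corresponding box, $\Phi$ and its Lipschitz constant are bounded by $Cz^2$. The density $f$ has
total variation at most $L$. It is therefore within $C\zeta$ in $\mathbb L_1$ of a step function on
$[-z,z]$, with mesh $\zeta$ and values in $(\zeta/z)\mathbb Z\cap[0,L]$. The entropy is thus at most
$C\zeta^{-C}$.

For $\Theta_\beta(M)$, the tails are exponential, and we take $z=C\ln(1/\zeta)$. The set
$\{x\le z,\ \zeta\le|u|\le z\}$ has probability at least $1-C\zeta$. In the coordinates $(x,\ln|u|)$ it
consists of two rectangles with sides at most $Cz$. On them, the derivatives of $\Phi$ and $f$ up to order
$\beta$ are bounded by $Kz$. Approximating $\Phi$ within $\zeta$ and $f$ within $\zeta/z$ requires an
entropy of at most $Kz^4\zeta^{-2/\beta}\le K\zeta^{-3/\beta}$.
\end{proof}

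\end{document}
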